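\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\mathbf{d}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
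\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title[Intertwining operators over Riemannian manifolds]{Intertwining operators and open-string vertex algebras over Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study intertwining operators for Huang's meromorphic open-string vertex algebra of a Riemannian manifold. We first show that curvature obstructs them among the known modules. Over a space form of nonzero curvature, for instance, they vanish on every module generated by an eigenfunction with nonzero eigenvalue. We then construct larger modules for which intertwining operators exist and are associative. For every Riemannian manifold, and to every order in a formal parameter $\hbar$, we obtain a logarithmic open-string vertex algebra containing Huang's algebra and all smooth functions. The weight operator acts on functions by $-\hbar\Delta/2$. The leading term of the operator product expansion is the product of functions, with a first correction given by the Ricci tensor. For compact normal homogeneous spaces, including all spheres, there is a version without logarithms or corrections in which $\hbar$ is any positive number. For flat tori it gives the correlation functions of the free boson.
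\end{abstract}

\maketitle

\section{Introduction}

In the vertex algebraic approach to two-dimensional field theory, the algebra supplies only some of the fields. The others are intertwining operators among its modules, and their associativity is the mathematical form of the operator product expansion. For the free boson with values in a flat torus, the algebra is the Heisenberg vertex operator algebra. The modules are generated by eigenfunctions of the Laplacian, and the intertwining operators extend the multiplication of eigenfunctions.

Huang proposed to carry this picture over to curved targets. Since covariant derivatives do not commute, he gave up commutativity and introduced meromorphic open-string vertex algebras (MOSVAs hereafter) in \cite{H1}. They are the meromorphic case of the open-string vertex algebras of Huang and Kong \cite{HK}. In \cite{H2} he attached a MOSVA $V$ to each Riemannian manifold $M$, and a $V$-module to each smooth function. Qi determined $V$ and the modules generated by eigenfunctions over two-dimensional orientable space forms in \cite{Q2}, and began the study of higher dimensions in \cite{Q3}. Fermionic and supersymmetric versions have been developed in \cite{Q5}, \cite{FHQ} and \cite{FQ}.

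These works construct algebras and modules. As explained in \cite{Q2} and \cite{Q3}, the step that is expected to lead to the nonlinear $\sigma$-model is to define and construct intertwining operators among the modules generated by eigenfunctions. To our knowledge, this has not been done on any curved manifold.

This paper shows that the step is impossible within the known class of modules, and carries it out in a larger class. We describe the results section by section.

In Section 2, we recall the definitions and Huang's construction.

In Section 3, we prove the obstruction (Theorem \ref{nogo}). It uses only associativity with the left action of $V$, so it does not depend on the finer points of a definition. If $M$ is not flat, every intertwining operator among the known modules kills a nonzero function, provided that its first module contains all smooth functions. If $M$ is a space form of nonzero curvature, or more generally is non-flat, locally symmetric and of irreducible holonomy, then it vanishes on every module generated by an eigenfunction with nonzero eigenvalue.

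In Section 4, we show how to reconstruct an open-string vertex algebra from correlation functions built out of powers and iterated integrals.

In Section 5, we write down such correlation functions for $M$. The main ingredient is a noncommutative replacement for the factor $\prod_{i<j}(z_i-z_j)^{\hbar(p_i,p_j)}$ of the free boson. It is an ordered product of solutions of ordinary differential equations, so no flatness condition is imposed on $M$.

In Section 6, we prove the main theorem (Theorem \ref{main}). For every $M$, and modulo any power of $\hbar$, there is a logarithmic open-string vertex algebra $\cA$ containing $V$ and $C^\infty(M)$. It is a $V$-module, and its vertex operators are intertwining operators whose products and iterates converge and agree. If $f$ and $g$ are functions, then $\d f=Cf$ with $C=-\hbar\Delta/2$, and
\begin{align*}
Y(f,r)g&=r^{C}\big((r^{-C}f)*(r^{-C}g)\big)+(\text{terms of positive weight}),\\
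f*g&=fg+\frac{\pi^2}{12}\,\hbar^2\Ric(\nabla f,\nabla g)+O(\hbar^3).
\end{align*}
For a compact normal homogeneous space there is a version for every real $\hbar>0$. It has no logarithms, and $f*g=fg$. We do not prove that $\hbar$ can be given a numerical value on a general manifold, and we do not claim that $\cA$ is the $\sigma$-model of physics.

Several ideas come from elsewhere. The reconstruction in Section 4 is an ordered, non-rational analogue of the description of vertex algebras by the cooperad of correlation functions in \cite{HKP}; see also the boundary field algebras of \cite{Ko}. The asymptotic analysis of Knizhnik--Zamolodchikov systems is that of \cite{D}. Letting currents act by derivations with poles is the mechanism of Li's smash product \cite{L}. The differential equation in Section 5 was suggested by the cone construction of log-correlated Gaussian fields \cite{BM}, combined with stochastic development. No probability is used in the proofs.

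\section{Previously known results}

\subsection{Axioms}

For MOSVAs and their left modules we refer to \cite{H1} and \cite{Q1}. A left module $W$ is graded, with the real parts of its weights bounded below. Its vertex operator map $V\otimes W\to W((x))$ satisfies the identity property, the $\d$-commutator formula and the $D$-derivative property. It also satisfies weak associativity with the pole-order condition: for $v_1\in V$ and $w\in W$ there is $p$ such that, for all $v_2\in V$,
$$(x_0+x_2)^pY_W(v_1,x_0+x_2)Y_W(v_2,x_2)w=(x_0+x_2)^pY_W(Y(v_1,x_0)v_2,x_2)w.$$
Following \cite{Q4}, we treat the \emph{$D$-commutator formula} $[D_W,Y_W(v,x)]=\frac{d}{dx}Y_W(v,x)$ as an additional property. We write $W'$ for the graded dual and $\overline W$ for the product of the weight spaces.

\begin{defn}\label{osva}
An \emph{open-string vertex algebra} is a space $\cA=\coprod_{\gamma\in\R}\cA_{(\gamma)}$, with weights bounded below, equipped with the following data: a vacuum $\one$, an operator $\d$ whose generalized eigenspaces are the $\cA_{(\gamma)}$, an operator $D$ of weight $1$, and linear maps $u\otimes v\mapsto Y(u,r)v\in\overline{\cA}$ for $r>0$. The axioms are:
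\begin{enumerate}
\item For each $u$ and $v$, the weights occurring in $Y(u,r)v$ lie in finitely many cosets of $\Z$.
\item $Y(\one,r)v=v$ and $Y(u,r)\one=e^{rD}u$.
\item $\tau^{\d}Y(u,r)v=Y(\tau^{\d}u,\tau r)\tau^{\d}v$ for $\tau>0$, and $\frac{d}{dr}Y(u,r)=Y(Du,r)=[D,Y(u,r)]$.
\item For $v'\in\cA'$, the series $\langle v',Y(u_1,r_1)\cdots Y(u_n,r_n)v\rangle$ converges absolutely when $r_1>\cdots>r_n>0$. The series $\langle v',Y(Y(u_1,r_0)u_2,r_2)v\rangle$ converges absolutely when $r_2>r_0>0$. Both are summed over the intermediate weights.
\item When $r_1>r_2>r_1-r_2>0$,
$$\langle v',Y(u_1,r_1)Y(u_2,r_2)v\rangle=\langle v',Y(Y(u_1,r_1-r_2)u_2,r_2)v\rangle.$$
\end{enumerate}
We call $\cA$ \emph{logarithmic} when $\d$ is allowed to be non-semisimple. It is defined \emph{over} a commutative algebra $\Lambda$ if all the structure is $\Lambda$-linear.
\end{defn}

\begin{rema}
This is the definition of \cite{HK}, with two relaxations. There $\d$ is semisimple, and the finite set in (1) depends only on the cosets of the weights of $u$ and $v$. See Remark \ref{strict} for cases in which our algebras satisfy the original axioms.
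\end{rema}

\subsection{The noncommutative Heisenberg algebra}

Fix $l\in\C^\times$. Let $\h=\C^d$, with bilinear form $(\cdot,\cdot)$ and orthonormal basis $e_1,\dots,e_d$. Let $\hV$ be the tensor algebra on the symbols $a(-m)$, which are linear in $a\in\h$ and have weight $m\in\Z_+$. The operator $a(-m)$ is left multiplication. The operator $a(m)$ is the derivation sending $b(-n)$ to $lm(a,b)\delta_{mn}$. These derivations commute, since their commutators kill the generators. Put
$$a^+(x)=\sum_{m>0}a(-m)x^{m-1},\qquad a^-(x)=\sum_{m>0}a(m)x^{-m-1},\qquad \partial^{(k)}=\frac{\partial^k}{k!}.$$

Let $\cN$ be a module for the tensor algebra $T(\h)$, and write $a(0)$ for the action of $a$. On $\hV\otimes\cN$ put $a(x)=a^+(x)+a^-(x)+a(0)x^{-1}$ and
\begin{equation}\label{normal}
Y(a_1(-m_1)\cdots a_k(-m_k),x)={:}\,\partial^{(m_1-1)}a_1(x)\cdots\partial^{(m_k-1)}a_k(x)\,{:}\,.
\end{equation}
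The normal ordering puts the factors $a^+$ first, then the factors $a^-$, then the zero modes, and preserves the order within each group. For the trivial module $\cN=\C$ this makes $\hV$ a MOSVA, and in general it makes $\hV\otimes\cN$ a left $\hV$-module (\cite{H1}, Theorems 5.1 and 6.5; see \cite{Q2} for general $l$).

\subsection{The MOSVA of a Riemannian manifold}

Let $M$ be a connected Riemannian manifold of dimension $d$, with curvature tensor $R$ and Laplacian $\Delta=\operatorname{tr}\nabla^2$. An eigenfunction with eigenvalue $\lambda$ satisfies $-\Delta f=\lambda f$. Let $P$ be the set of frames obtained from one orthonormal frame by parallel transport. It is a principal bundle for the holonomy group $H$. Huang's MOSVA is $V=\hV^H$.

For $a\in\h$, let $B(a)$ be the standard horizontal vector field on $P$, and put $B_a=B(e_a)$ for an index $a$. For a function $f$ on $M$, the function $B(a_1)\cdots B(a_k)f$ is the component of $\nabla^kf$ along $a_1\otimes\cdots\otimes a_k$. We make $C^\infty(P)$ a $T(\h)$-module by
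$$a(0)=\sqrt{-1}\,B(a).$$
The algebra $T(\h)^H$ of parallel tensors then acts on $C^\infty(O)$ for each open set $O\subset M$. The modules of \cite{H2} and \cite{Q2} are the $V$-submodules of
$$\hV\otimes\big(T(\h)\otimes_{T(\h)^H}C^\infty(O)\big)$$
generated by functions. We write $V_O(l,f)$ for the one generated by $f$, and $W_M$ for the one generated by $C^\infty(M)$.

We will also use the $V$-module
$$\cW=\big(\hV\otimes C^\infty(P)\big)^H$$
of smooth sections of the bundle with fiber $\hV$. It contains $V$ and $C^\infty(M)$. The evident homomorphism $W_M\to\cW$ is the identity on functions.

\begin{defn}
A $V$-module is \emph{standard} if it is a graded subquotient of some $\hV\otimes\cN$. Here $\cN$ may be a direct sum of $T(\h)$-modules placed in different weights, with real parts bounded below.
\end{defn}

The modules $W_M$, $\cW$, $V_O(l,f)$ and their quotients are all standard.

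\section{The curvature obstruction}

\subsection{A distinguished vertex operator}

In $T(\h)$, put
$$\rho_{abc}=[e_c,[e_a,e_b]],\qquad X=\sum_{a,b,c}\rho_{abc}^2.$$
The tensor $X$ is invariant under the orthogonal group. Replacing each $e_a$ in $X$ by $e_a(-1)$ therefore gives an element $\Omega\in V$ of weight $6$.

\begin{lemma}\label{omega}
On a standard module, $Y(\Omega,x)=\sum_{j\geq0}\Omega_jx^{j-6}$, where $\Omega_j$ has weight $j$. On $\hV\otimes\cN$, the operator $\Omega_0$ is the action of $X$ on $\cN$.
\end{lemma}

\begin{proof}
The normal ordered product is computed by applying the algebra homomorphism $T(\h)\to T(\h)^{\otimes3}$ given by $a\mapsto a\otimes1\otimes1+1\otimes a\otimes1+1\otimes1\otimes a$. One then substitutes $a^+(x)$, $a^-(x)$ and $a(0)x^{-1}$ in the three factors. The Lie polynomial $\rho_{abc}$ is primitive. It vanishes on the operators $a^-(x)$, since these commute. Hence
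$$Y(\Omega,x)=\sum_{a,b,c}\Big(\rho_{abc}\big(e^+(x)\big)\otimes1+x^{-3}\,1\otimes\rho_{abc}\big(e(0)\big)\Big)^2 .$$
Both assertions follow, and the first passes to subquotients.
\end{proof}

\begin{lemma}\label{box}
On functions, $\Omega_0$ acts by a differential operator $-\Box$ of order at most two, and $\Box\neq0$ if $M$ is not flat. Suppose that $\nabla R=0$, $R\neq0$, and $H$ acts irreducibly on $\R^d$. Then $\Box=c\Delta$ with $c>0$.
\end{lemma}

\begin{proof}
We have $\Box=\sum\rho_{abc}(B)^2$. Write $R_{ab}=R(e_a,e_b)$, and let $A^*$ be the vertical vector field of a skew-symmetric matrix $A$. The structure equations $[B_a,B_b]=-R_{ab}^*$ and $[A^*,B(a)]=B(Aa)$ (see \cite{KN}, Chapter III) give
$$\rho_{abc}(B)=B(R_{ab}e_c)-\big((\nabla_cR)_{ab}\big)^*.$$
So the second order part of $\Box$ is the contraction of $\nabla^2$ with $q=\sum R_{ab}e_c\otimes R_{ab}e_c$, whose trace is $|R|^2$. If $\nabla R=0$, then $R_{ab}$ is constant on $P$ and there are no other terms. In that case $q$ is an $H$-invariant symmetric tensor. By irreducibility it is $|R|^2/d$ times the metric.
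\end{proof}

\subsection{Vanishing of intertwining operators}

Whatever else is required of an intertwining operator $\mathcal Y$, the map $w_1\otimes w_2\mapsto\mathcal Y(w_1,z)w_2$ should be associative with the left action of $V$. We isolate this property.

\begin{defn}\label{intertwining}
Let $W_1,W_2,W_3$ be left $V$-modules and let $z>0$. An \emph{intertwining map} is a linear map $\cI:W_1\otimes W_2\to\overline{W_3}$ such that
\begin{equation}\label{leftassoc}
\langle w_3',Y_{W_3}(v,x)\cI(w_1\otimes w_2)\rangle=\langle w_3',\cI(Y_{W_1}(v,x-z)w_1\otimes w_2)\rangle
\end{equation}
for all $v\in V$, $w_1\in W_1$, $w_2\in W_2$, $w_3'\in W_3'$ and $z<x<2z$. Both sides are required to converge absolutely.
\end{defn}

\begin{thm}\label{nogo}
Let $W_1$ and $W_3$ be standard, and let $\cI$ be an intertwining map. Then $\cI(w_1\otimes W_2)=0$ for all $w_1$ in the submodule generated by $\Omega_0W_1$. In particular:
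\begin{enumerate}
\item If $M$ is not flat and $W_1$ is $W_M$ or $\cW$, there is a nonzero function $f$ with $\cI(f\otimes W_2)=0$ for every $\cI$.
\item Suppose that $M$ is non-flat, locally symmetric and of irreducible holonomy, for instance a space form of nonzero curvature. Let $f$ be an eigenfunction with nonzero eigenvalue on an open set $O$. If $W_1$ is a quotient of $V_O(l,f)$, then $\cI=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $v=\Omega$ in (\ref{leftassoc}). The operators $\Omega_j$ raise weights by $j$, and the weights of $W_3$ are bounded below. So the left side is a Laurent polynomial in $x$, which is regular at $x=z$. The right side is a convergent Laurent series in $x-z$. Its coefficient of $(x-z)^{-6}$ is $\langle w_3',\cI(\Omega_0w_1\otimes w_2)\rangle$, which must therefore vanish.

If $\cI(w_1\otimes w_2)=0$, then the right side of (\ref{leftassoc}) vanishes on an interval for every $v$. Hence all its coefficients vanish. So the vectors $w_1$ with $\cI(w_1\otimes W_2)=0$ form a submodule. This proves the first assertion, and (1) and (2) follow from Lemma \ref{box}.
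\end{proof}

\begin{rema}
In an open-string vertex algebra, $Y(f,z)\one=e^{zD}f$ is nonzero when $f\neq0$. So on a non-flat manifold, neither $W_M$ nor $\cW$ can be extended to an open-string vertex algebra that contains $V$ and is a standard $V$-module.
\end{rema}

\begin{rema}
The coefficient of $x^{-7}$ in $[D_W,Y(\Omega,x)]=\frac{d}{dx}Y(\Omega,x)$ gives $\Omega_0=0$. Thus $W_M$ does not satisfy the $D$-commutator formula unless $M$ is flat. A similar failure was found for a fermionic twisted module in \cite{Q5}, Remark 5.8. The module constructed below does satisfy this formula.
\end{rema}

\section{From correlation functions to open-string vertex algebras}

\subsection{A class of functions}

Let $X_n=\{z\in\R^n:z_1>\cdots>z_n\}$ and $z_{ij}=z_i-z_j$.

\begin{defn}\label{class}
Let $\cL_n^N$ be the span of the entries of the invertible matrix solutions on $X_n$ of all systems
\begin{equation}\label{KZ}
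d\Phi=\Big(\sum_{i<j}A_{ij}\,d\log z_{ij}\Big)\Phi,
\end{equation}
where the $A_{ij}$ are constant matrices and any product of $N$ of them is zero. Let $\cF_n$ be the span of the functions $p(z)\prod_{i<j}z_{ij}^{\alpha_{ij}}\varphi(z)$, with $p$ a polynomial, $\alpha_{ij}\in\R$ and $\varphi\in\bigcup_N\cL_n^N$. In particular, $\cF_0=\C$ and $\cF_1=\C[z]$.
\end{defn}

The space $\cL_n^N$ is finite-dimensional, because Picard iteration from a base point stops after $N$ steps. Taking duals and tensor products of systems shows that the entries of $\Phi^{-1}$ lie in $\cL_n^N$, and that $\cL_n^N\cL_n^{N'}\subset\cL_n^{N+N'}$. The solution $\Phi$ is translation invariant, and $\Phi(tz)=t^{\sum A_{ij}}\Phi(z)$.

So $\cF_n$ is an algebra that is closed under differentiation. It is the direct sum of the generalized eigenspaces $\cF_n^\alpha$ of the Euler operator $\sum z_i\partial_i$. We call $\alpha$ the \emph{degree}, and put $\cF_n^\vee=\bigoplus_\alpha(\cF_n^\alpha)^*$.

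Divide $\{1,\dots,n\}$ into $m$ consecutive blocks of sizes $k_1,\dots,k_m\geq0$. For $i$ in the $p$-th block, write $z_i=\zeta_p+w_i$. Let $w^p$ be the list of the $w_i$ in this block. We take $\zeta\in X_m$ and $w^p\in X_{k_p}$, and consider the region
\begin{equation}\label{region}
|w_i|+|w_j|<|\zeta_p-\zeta_q|\qquad\text{for $i$ and $j$ in distinct blocks $p$ and $q$.}
\end{equation}

\begin{lemma}\label{expansion}
In the region (\ref{region}), each $F\in\cF_n$ is a finite sum of products
\begin{equation}\label{rep}
h(\zeta,w)F_0(\zeta)F_1(w^1)\cdots F_m(w^m),\qquad F_0\in\cF_m,\quad F_p\in\cF_{k_p}.
\end{equation}
Here $h$ is holomorphic for complex $w$ satisfying (\ref{region}), and is homogeneous of degree zero in $(\zeta,w)$. Its Taylor coefficients in $w$ are Laurent polynomials in the $\zeta_p-\zeta_q$. If $F\in\cL_n^N$, then we can take $F_p\in\cL_{k_p}^N$ for $p\geq1$.
\end{lemma}

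\begin{proof}
For polynomials and for powers of $z_{ij}$, this is the binomial theorem. Let $\Phi$ solve (\ref{KZ}). Let $\sum'$ run over pairs in the same block, and $\sum''$ over pairs in distinct blocks $p<q$. The connection form is
$$\Theta_0+{\sum}''A_{ij}\,d\log\Big(1+\frac{w_{ij}}{\zeta_{pq}}\Big),\qquad
\Theta_0={\sum}'A_{ij}\,d\log w_{ij}+{\sum}''A_{ij}\,d\log\zeta_{pq}.$$
Put $A=\sum'A_{ij}$. Along the ray $t\mapsto(\zeta,tw)$, the system has a regular singular point at $t=0$ with residue $A$. Since $A$ is nilpotent, $k-\operatorname{ad}A$ is invertible for $k\geq1$. The Frobenius method gives a solution $\Gamma(\zeta,tw)t^A$ with $\Gamma=1+\Gamma_1+\Gamma_2+\cdots$, where $\Gamma_k$ is a homogeneous polynomial of degree $k$ in the ratios $w_{ij}/\zeta_{pq}$. The series converges locally uniformly where these ratios have modulus less than $1$.

Put $\Psi=\Gamma^{-1}\Phi$. Then $\Psi(\zeta,tw)=t^A\Psi(\zeta,w)$. So the pullback of $d\Psi\,\Psi^{-1}$ under $w\mapsto tw$ is a polynomial in $\log t$. This pullback tends to $\Theta_0$ as $t\to0$, so it is constant, and $d\Psi=\Theta_0\Psi$. Thus $\Theta_0$ is flat. Its summands in the separate variables $\zeta,w^1,\dots,w^m$ are then flat and commute with each other. Consequently
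\begin{equation}\label{factor}
\Phi=\Gamma(\zeta,w)\,\Phi_0(\zeta)\,\Phi_1(w^1)\cdots\Phi_m(w^m)\cdot\text{constant},
\end{equation}
where $\Phi_0,\dots,\Phi_m$ solve systems of the form (\ref{KZ}) with the same $N$.
\end{proof}

Expand $h$ in its Taylor series and collect terms by their degrees in $w^1,\dots,w^m$. This writes $F$ as an absolutely convergent series with terms in $\cF_m\otimes\cF_{k_1}^{\alpha_1}\otimes\cdots\otimes\cF_{k_m}^{\alpha_m}$. We call it the \emph{expansion} of $F$, and we call the factors in $\cF_{k_p}^{\alpha_p}$ its \emph{inner factors}. The expansion does not depend on the choice of (\ref{rep}). To see this, replace $w^p$ by $t_pw^p$ and use the uniqueness of expansions in powers of $t_p$ and $\log t_p$.

\begin{nota}
For $\ell_p\in\cF_{k_p}^\vee$, we write $F[\ell_1,\dots,\ell_m]\in\cF_m$ for the result of applying $\ell_p$ to the $p$-th inner factors. We write $\ev\in\cF_1^\vee$ for evaluation at $0$, so that $F[\ev,\dots,\ev]=F$. To \emph{expand at one block} means to take all other blocks to be single points, with $w_i=0$.
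\end{nota}

\begin{lemma}\label{coassoc}
Subdivide the $p$-th block into $n_p$ smaller blocks, with functionals $\ell_{p1},\dots,\ell_{pn_p}$. Let $\ell_p\in\cF_{n_p}^\vee$, and put $\ell_p'(F')=\ell_p(F'[\ell_{p1},\dots,\ell_{pn_p}])$. Then
$$F[\ell_{11},\dots,\ell_{mn_m}][\ell_1,\dots,\ell_m]=F[\ell_1',\dots,\ell_m'].$$
\end{lemma}

\begin{proof}
Write $w=\eta+w'$, where the $\zeta_p+\eta_{pq}$ are the centers of the smaller blocks. Represent $F$ by (\ref{rep}), and represent each $F_p(\eta+w')$ by (\ref{rep}) for the subdivision. By uniqueness, the expansion of $F$ at the smaller blocks is obtained by Taylor expanding the holomorphic factors in $w'$. The functionals $\ell_{pq}$ retain finitely many terms. The result is a finite sum of products of a derivative of $h$ at $(\zeta,\eta)$, the function $F_0(\zeta)$, and functions of the separate groups of variables $\eta$. It is expanded by Taylor expanding that derivative in $\eta$.

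The left side is therefore computed from the Taylor series of $h(\zeta,\eta+w')$, taken first in $w'$ and then in $\eta$. The right side is computed in the same way from the Taylor series in $\eta+w'$. These series coincide.
\end{proof}

\subsection{The reconstruction theorem}

Let $\Lambda$ be a finite-dimensional commutative $\C$-algebra. Let $E$ be a $\Lambda$-module with a $\Lambda$-linear operator $L$. We assume that $E$ is the direct sum of the generalized eigenspaces of $L$, and that the eigenvalues, called weights, are real. Tensor powers of $E$ are taken over $\Lambda$, and $L$ acts on them by the Leibniz rule.

A \emph{correlation system} $Q$ is a sequence of $\C$-linear maps $E^{\otimes n}\to\cF_n$, $n\geq0$. Let $\cQ$ be a $\Lambda$-module of correlation systems with the following properties.
\begin{enumerate}
\item[(Q1)] If $Q\in\cQ$ and $\tau>0$, then the system $Q^{(\tau)}(\bu)(z)=Q(\tau^L\bu)(\tau z)$ lies in $\cQ$.
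\item[(Q2)] For each homogeneous $\bu\in E^{\otimes k}$ there is a finite-dimensional space $\cS(\bu)\subset\cF_k$, stable under the Euler operator, with the following property. For all $Q\in\cQ$ and all tensors $\bu'$ and $\bu''$, expand $Q(\bu'\otimes\bu\otimes\bu'')$ at the block of $\bu$. Then the inner factors lie in $\C[w]\cS(\bu)$ and have degree at least $-\wt\bu$.
\end{enumerate}

Put $\mathbb F=\bigoplus_{k\geq0}\cF_k^\vee\otimes E^{\otimes k}$. We identify $u\in E$ with $\ev\otimes u$, and write $\one$ for $1\otimes1$ in the summand $k=0$. For $s_p=\ell_p\otimes\bu_p$ and $\ell\in\cF_m^\vee$, define
\begin{align*}
Q(s_1,\dots,s_m)&=Q(\bu_1\otimes\cdots\otimes\bu_m)[\ell_1,\dots,\ell_m]\in\cF_m,\\
\ell(s_1,\dots,s_m)&=\big(F\mapsto\ell(F[\ell_1,\dots,\ell_m])\big)\otimes\bu_1\otimes\cdots\otimes\bu_m\in\mathbb F,
\end{align*}
and extend multilinearly. Call $s\in\mathbb F$ \emph{null} if $Q(u_1,\dots,u_p,s,u_{p+1},\dots,u_q)=0$ for all $Q\in\cQ$ and all lists of elements $u_i\in E$. Let $\cA$ be the quotient of $\mathbb F$ by the null vectors.

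For $z\in X_m$, let $\ev_z^\alpha\in(\cF_m^\alpha)^*$ be evaluation at $z$. Put
$$Z(s_1,\dots,s_m;z)=\sum_\alpha\ev_z^\alpha(s_1,\dots,s_m),\qquad Y(s_1,r)s_2=Z(s_1,s_2;r,0).$$

\begin{thm}\label{reconstruct}
These formulas make $\cA$ a logarithmic open-string vertex algebra over $\Lambda$ with nonnegative weights, and $\d u=Lu$ for $u\in E$. For each $v'\in\cA'$ there is a correlation system $Q_{v'}$ such that $Q_{v'}(\bu)\in\C[z]\cS(\bu)$ for homogeneous $\bu$, and
\begin{equation}\label{matrix}
\langle v',Z(s_1,\dots,s_m;z)\rangle=Q_{v'}(s_1,\dots,s_m)(z).
\end{equation}
\end{thm}

\begin{proof}
\emph{Null vectors.} By Lemma \ref{coassoc}, for every correlation system $Q$,
\begin{equation}\label{insert}
Q(\dots,\ell(s_i,\dots,s_j),\dots)=Q(\dots,s_i,\dots,s_j,\dots)[\ev,\dots,\ell,\dots,\ev].
\end{equation}
The same lemma computes $Q(s_1,\dots,s_m)$ from the function in which $s_p$ is kept and the other $s_i$ are replaced by their tensors $\bu_i$. So if $s_p$ is null and $Q\in\cQ$, then $Q(s_1,\dots,s_m)=0$. By (\ref{insert}), $\ell(s_1,\dots,s_m)$ is then null as well. Hence all the operations descend to $\cA$.

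\emph{The grading.} Put $(\tau_*F)(w)=F(\tau w)$ and $\tau^{\d}(\ell\otimes\bu)=(\ell\circ\tau_*)\otimes\tau^L\bu$. Then
$$Q^{(\tau)}(s_1,\dots,s_m)(\zeta)=Q(\tau^{\d}s_1,\dots,\tau^{\d}s_m)(\tau\zeta).$$
By (Q1), $\tau^{\d}$ preserves null vectors. Let $\bu$ be homogeneous and $\ell\in(\cF_k^\alpha)^*$. By (Q2), the class of $\ell\otimes\bu$ depends only on the restriction of $\ell$ to the finite-dimensional space $\cF_k^\alpha\cap\C[w]\cS(\bu)$. This class is zero if $\alpha+\wt\bu<0$. It follows that the image of $(\cF_k^\alpha)^*\otimes\C[L]\bu$ in $\cA$ is finite-dimensional. On this image, $\tau^{\d}$ has a generator $\d$ whose only eigenvalue is $\alpha+\wt\bu$. So $\cA$ is graded, with nonnegative weights, and $Z$ takes values in $\overline{\cA}$. Axiom (1) follows because $\C[w]\cS(\bu)$ has degrees in finitely many cosets of $\Z$.

\emph{Matrix elements.} Let $v'\in\cA'$ and let $\bu$ be homogeneous. The functional $\ell\mapsto\langle v',\ell\otimes\bu\rangle$ depends only on the restriction of $\ell$ to a finite-dimensional subspace of $\C[w]\cS(\bu)$. So it equals $\ell\mapsto\ell(Q_{v'}(\bu))$ for a unique $Q_{v'}(\bu)$ in that subspace. This defines $Q_{v'}$, and (\ref{matrix}) follows from the definitions.

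\emph{The vacuum and the derivative.} Let $\partial=\sum\partial_i$ and $D(\ell\otimes\bu)=(\ell\circ\partial)\otimes\bu$. Applying $\partial$ to the $p$-th inner factors of an expansion has the same effect as $\partial/\partial\zeta_p$. So $D$ preserves null vectors, and
$$Z(\dots,Ds_p,\dots;z)=\partial_pZ(\dots,s_p,\dots;z),\qquad DZ=\sum_p\partial_pZ.$$
The definitions also give $\tau^{\d}Z(s_1,\dots,s_m;z)=Z(\tau^{\d}s_1,\dots,\tau^{\d}s_m;\tau z)$. These identities prove axiom (3). For $F\in\cF_k$ we have $F(\zeta+w)=(e^{\zeta\partial}F)(w)$, which is a finite sum. Taking one block to be empty gives axiom (2).

\emph{Convergence and associativity.} Apply (\ref{insert}) to $Q_{v'}$. It shows that the expansion of (\ref{matrix}) at a block $s_i,\dots,s_j$ with center $\zeta$ is the series
$$\langle v',Z(\dots,Z(s_i,\dots,s_j;w),\dots;\dots,\zeta,\dots)\rangle,$$
summed over the intermediate weight. By Lemma \ref{expansion}, it converges absolutely to (\ref{matrix}) when every $|w_i|$ is less than the distance from $\zeta$ to the other points.

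Consider $\langle v',Z(u_1,u_2,v;r_1,r_2,0)\rangle$. Its expansion at the last two points, with center $0$, is the product in axiom (5). This converges for $r_1>r_2>0$. Its expansion at the first two points, with center $r_2$, is the iterate. This converges for $r_2>r_1-r_2>0$. Thus (5) holds, and so does the assertion about iterates in (4).

Finally, let $F(r_1,\dots,r_n,0)=\langle v',Z(u_1,\dots,u_n,v;r_1,\dots,r_n,0)\rangle$. Apply Lemma \ref{expansion} to the block of the last $n$ points, with center $0$. The factors $h$ are holomorphic functions of the $r_j/r_1$ in the unit polydisc. By induction, $F$ is a finite sum of terms $\prod r_i^{\alpha_i}(\log r_i)^{k_i}$, each multiplied by a holomorphic function of the $r_{i+1}/r_i$ in the unit polydisc. The multiple series in (4) is the successive expansion of $F$. It is obtained by collecting terms in finitely many Taylor series, so it converges absolutely.
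\end{proof}

\section{Correlation functions over a Riemannian manifold}

\subsection{Two settings}

We treat two cases together. Each consists of a ground ring $\Lambda$ containing $\hbar$, an algebra $\cR$ of functions on $P$, and a finite list of vector fields $\xi_a$.

\emph{The formal setting.} Here $M$ is arbitrary, $\Lambda=\C[\hbar]/(\hbar^N)$ for some $N\geq1$, $\cR=C^\infty(P)\otimes\Lambda$, and $\xi_a=B_a$.

\emph{The homogeneous setting.} Here $M=G/G_0$, where $G$ is a compact connected Lie group and the metric is induced by a bi-invariant metric on $G$. This includes all spheres, flat tori and compact symmetric spaces. We take $\Lambda=\C$ and any real $\hbar>0$. By Kostant's theorem \cite{K}, the covariant derivative of a Killing field on a compact manifold lies in the holonomy algebra. So $G$ preserves $P$, and its action commutes with $H$ and with every $B(a)$. Let $\cR$ be the algebra of $G$-finite smooth functions on $P$. Let the $\xi_a$ be the vector fields on $P$ induced by an orthonormal basis of the Lie algebra of $G$.

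In both settings, put
$$C=-\frac\hbar2\sum_a\xi_a^2,\qquad E=(\hV\otimes\cR)^H,\qquad L=\d_{\hV}\otimes1+1\otimes C.$$
On functions on $M$, we have $C=-\hbar\Delta/2$. In the formal setting, $E=\cW\otimes\Lambda$ and $C$ is nilpotent. In the homogeneous setting, $E$ is the submodule of $G$-finite vectors in $\cW$, and it contains every eigenfunction on $M$. There $C$ is a Casimir operator, and it is semisimple with nonnegative eigenvalues.

\subsection{The ordered transport}

Let $\xi_a^{(i)}$ act on the $i$-th factor of $\cR^{\otimes n}$. For $j\leq i$, put
$$C_{[j,i]}=-\frac\hbar2\sum_a\big(\xi_a^{(j)}+\cdots+\xi_a^{(i)}\big)^2,\qquad C_j=C_{[j,j]},\qquad \Xi_{ji}=C_{[j,i]}-C_{[j,i-1]},$$
with $C_{[j,j-1]}=0$. For $z\in X_n$ and $b>z_j$, let $S_j(b)$ be the solution of
\begin{equation}\label{ode}
\frac{dS_j}{db}=-\sum_{i=j}^n\frac{\Xi_{ji}}{b-z_i}\,S_j,\qquad S_j(b)=\big(1+O(b-z_j)\big)(b-z_j)^{-C_j}.
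\end{equation}
In the formal setting this solution exists and is unique, because the $\Xi_{ji}$ are multiples of $\hbar$. In the homogeneous setting, the Casimir operators of nested intervals commute. So the $\Xi_{ji}$ with $j$ fixed commute, and we take
\begin{equation}\label{explicit}
S_j(b)=\prod_{i\geq j}(b-z_i)^{-\Xi_{ji}}\prod_{i>j}(z_j-z_i)^{\Xi_{ji}}.
\end{equation}

\begin{defn}
Put $T_j=S_j(z_{j-1})$ for $j\geq2$, and $T_1=\lim_{b\to\infty}b^{C_{[1,n]}}S_1(b)$. The \emph{ordered transport} is
$$U(z)=T_1T_2\cdots T_n.$$
It is the identity when $n\leq1$.
\end{defn}

\begin{exam}
In the homogeneous setting, $U(z_1,z_2)=z_{12}^{C_{[1,2]}-C_1-C_2}$ and
$$U(z_1,z_2,z_3)=z_{13}^{C_{[1,3]}-C_1-C_2-C_3}\Big(\frac{z_{12}}{z_{13}}\Big)^{C_{[1,2]}-C_1-C_2}\Big(\frac{z_{23}}{z_{13}}\Big)^{C_{[2,3]}-C_2-C_3}.$$
The last two factors need not commute. But when either pair of points collides, the factor belonging to the other pair tends to $1$.
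\end{exam}

\begin{lemma}\label{Uclass}
In the formal setting, the limit defining $T_1$ exists. The operator $U(z)$ is a polynomial in the $\Xi_{ji}$ with coefficients in $\cL_n^{2N^2}$.
\end{lemma}

\begin{proof}
Fix $j$, and consider the Drinfeld--Kohno algebra for the points $b,z_j,\dots,z_n$, modulo elements of degree at least $N$. It has a generator $t_{xy}$ for each pair of points, and its relations say that $\sum t_{xy}\,d\log(x-y)$ is flat. We use the fact that, before truncation, the generators $t_{bz_i}$ generate a free associative subalgebra (\cite{Koh}, \cite{D}).

Let $\Phi(b,z)$ be an invertible solution with values in the truncated algebra. Apply (\ref{factor}) to the block $\{b,z_j\}$, and to the block $\{z_j,\dots,z_n\}$ with center $0$. We get
$$\Phi=\big(1+O(b-z_j)\big)(b-z_j)^{t_{bz_j}}\Phi_0(z),\qquad \Phi=\big(1+O(1/b)\big)b^{\sum_it_{bz_i}}\Phi_\infty(z),$$
where $\Phi_0$ and $\Phi_\infty$ solve systems of the form (\ref{KZ}). As a function of $b$, the product $\Phi\Phi_0^{-1}$ is the normalized solution of an equation involving only the $t_{bz_i}$. So it lies in the subalgebra they generate, and the substitution $t_{bz_i}\mapsto-\Xi_{ji}$ turns it into $S_j(b)$.

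Thus $T_j$ is the image of $\Phi(z_{j-1},z)\Phi_0(z)^{-1}$ for $j\geq2$, and $T_1$ is the image of $\Phi_\infty\Phi_0^{-1}$. Their coefficients lie in $\cL_n^{2N}$. Since $T_j\equiv1$ modulo $\hbar$, each term of $U$ involves fewer than $N$ nonconstant coefficients.
\end{proof}

\begin{lemma}\label{Uprop}
In both settings, the following hold.
\begin{enumerate}
\item $U(\tau z)\tau^{C_1+\cdots+C_n}=\tau^{C_{[1,n]}}U(z)$ for $\tau>0$.
\item On tensors whose $j$-th factor is constant, $U(z)$ acts as the ordered transport of the other $n-1$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescaling $b$ and $z$ by $\tau$ replaces $S_j$ by $S_j\tau^{-C_j}$. The operator $C_j$ commutes with $T_m$ for $m>j$, because they act on different factors. This gives (1).

The tensors in (2) form an invariant subspace on which $\xi_a^{(j)}=0$. On this subspace $\Xi_{mj}=0$ for $m\leq j$. So $z_j$ drops out of the equations for $S_m$ with $m<j$, and $S_j(z_j)=1$. If $j=n$, then $S_n=1$. Otherwise $S_j$ and $S_{j+1}$ satisfy the same equation, so $S_j(b)T_{j+1}=S_{j+1}(b)$. This gives (2).
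\end{proof}

We next let two neighboring points collide. Put $z_j=z_{j+1}+\varepsilon$. Let $U^\circ(\varepsilon)$ be the two-point operator $U(\varepsilon,0)$, acting on the factors $j$ and $j+1$. Let $U^\flat$ be the ordered transport of $n-1$ points in which these two factors are regarded as a single factor at $z_{j+1}$, with $\xi_a$ acting by $\xi_a^{(j)}+\xi_a^{(j+1)}$.

\begin{lemma}\label{collision}
In the formal setting, $U(z)-U^\flat U^\circ(\varepsilon)\to0$ as $\varepsilon\to0$. In the homogeneous setting,
$$U(z)=U_1(\varepsilon)U^\circ(\varepsilon)U_2(\varepsilon),$$
where $U_1$ and $U_2$ are analytic at $\varepsilon=0$, and $U_1(0)U^\circ(\varepsilon)U_2(0)=U^\flat U^\circ(\varepsilon)$.
\end{lemma}

\begin{proof}
We mark objects belonging to $U^\circ$ and $U^\flat$ by the same symbols. The operators $T_m$ with $m>j+1$ are the same for $U$ and $U^\flat$, and they commute with $U^\circ$. Those with $m<j$ are analytic in $\varepsilon$ and equal $T_m^\flat$ at $\varepsilon=0$. Also, $T_{j+1}=(1+O(\varepsilon))\varepsilon^{-C_{j+1}}$ with an analytic first factor, and $T_2^\circ=\varepsilon^{-C_{j+1}}$. It remains to compare $T_j$ with $T_j^\flat T_1^\circ$.

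In the homogeneous setting, (\ref{explicit}) gives $T_j=(T_j^\flat+O(\varepsilon))T_1^\circ$ with an analytic first factor. The operator $C_{j+1}$ commutes with all the $\xi_a^{(i)}$. The assertion follows.

In the formal setting, all estimates refer to finitely many scalar coefficients, each an iterated integral. The solutions of the equations involved, and their inverses, grow at most like powers of logarithms. Put $\delta=\varepsilon^{1/2}$, and write $\approx$ for equality up to $O(\delta|\log\varepsilon|^k)$ for some $k$.

On $(z_j,z_j+\delta)$, the terms of (\ref{ode}) with $i>j+1$ are bounded. Dropping them by variation of constants gives
$$S_j(z_j+\delta)\approx S_1^\circ(z_j+\delta)\approx\delta^{-C_{[j,j+1]}}T_1^\circ.$$
For $b>z_j+\delta$, the coefficient in (\ref{ode}) differs from that of the equation for $S_j^\flat$ by $O(\varepsilon/(b-z_j)^2)$. The integral of this difference is $O(\delta)$. So variation of constants gives
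$$T_jS_j(z_j+\delta)^{-1}\approx T_j^\flat S_j^\flat(z_j+\delta)^{-1}\approx T_j^\flat\,\delta^{C_{[j,j+1]}}.$$
This also holds for $j=1$, since the difference remains integrable at infinity against powers of $\log b$. Multiplying the two estimates gives $T_j\approx T_j^\flat T_1^\circ$.
\end{proof}

Let $\mu:\cR^{\otimes n}\to\cR$ be multiplication. For functions $f,g$ on $M$, put
$$f*g=\mu\,U(1,0)(f\otimes g).$$
This is again a function on $M$, because $U$ commutes with the diagonal action of $H$.

\begin{prop}\label{star}
In the homogeneous setting, $f*g=fg$. In the formal setting,
$$f*g=fg+\frac{\pi^2}{12}\hbar^2\Ric(\nabla f,\nabla g)+O(\hbar^3).$$
\end{prop}

\begin{proof}
In the homogeneous setting, $U(1,0)=1$. In the formal setting, $U(1,0)=T_1$. With $u=1/b$, equation (\ref{ode}) becomes
$$dS_1=\big(C_{[1,2]}\,d\log u-C_1\,d\log(1-u)\big)S_1.$$
Here $S_1\sim(1-u)^{-C_1}$ at $u=1$, and $T_1=\lim_{u\to0}u^{-C_{[1,2]}}S_1$. We integrate twice and use
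$$\int_0^1\frac{\log(1-u)}{u}\,du=\int_0^1\frac{\log u}{1-u}\,du=-\frac{\pi^2}{6}.$$
The result is $T_1=1+\frac{\pi^2}{6}[C_1,C_{[1,2]}]+O(\hbar^3)$. Now
$$[C_1,C_{[1,2]}]=\frac{\hbar^2}{2}\sum_{a,c}[B_c^2,B_a]\otimes B_a,$$
and $\sum_c[B_c^2,B_a]f=\Ric(\nabla f,e_a)$ by the Ricci identity.
\end{proof}

\subsection{The currents}

Let $t_1,\dots,t_n$ be monomials in $\hV$. We call each factor $a(-m)$ of $t_i$ a \emph{letter} at the point $z_i$. A \emph{diagram} treats each letter in exactly one of the following three ways.
\begin{enumerate}
\item[(a)] It is paired with a letter $a'(-m')$ at another point $z_j$. The pair contributes the scalar
$$l(a,a')\,\partial_{z_i}^{(m-1)}\partial_{z_j}^{(m'-1)}(z_i-z_j)^{-2}.$$
\item[(b)] It is sent to the output, and contributes $\partial^{(m-1)}a^+(z_i)$. These contributions are multiplied in the order in which their letters appear in $t_1\cdots t_n$.
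\item[(c)] It is sent to another point $z_j$, and contributes the operator
$$\big(\partial_{z_i}^{(m-1)}(z_i-z_j)^{-1}\big)\,\sqrt{-1}\,B(a)$$
on the $j$-th factor of $\cR^{\otimes n}$. The operators on this factor are multiplied in the order in which their letters appear in the cyclically rotated word $t_{j+1}\cdots t_nt_1\cdots t_{j-1}$.
\end{enumerate}
Let $J(t_1,\dots,t_n;z)$ be the sum over all diagrams. It maps $\cR^{\otimes n}$ to the product of the spaces $\hV_{(q)}\otimes\cR^{\otimes n}$.

\begin{defn}
For $\sigma>0$, put
\begin{equation}\label{Q}
Q_\sigma(t_1\otimes\varphi_1,\dots,t_n\otimes\varphi_n)(z)=\mu\,J(t_1,\dots,t_n;z)\,\sigma^{C_{[1,n]}}\,U(z)(\varphi_1\otimes\cdots\otimes\varphi_n).
\end{equation}
Extend this multilinearly and restrict it to $E^{\otimes n}$. Let $\cQ$ be the span of the systems $\chi\circ Q_\sigma$, where $\sigma>0$ and $\chi$ is a $\C$-linear functional on some $\hV_{(q)}\otimes\cR$.
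\end{defn}

These are correlation systems, by Lemma \ref{Uclass} and (\ref{explicit}). The parameter $\sigma$ is there to make $\cQ$ stable under dilations.

\begin{prop}\label{axioms}
The space $\cQ$ satisfies (Q1) and (Q2). For $\bu=\bigotimes_i(t_i\otimes\varphi_i)$ with $\wt t_i\leq n_i$, one can take
\begin{equation}\label{S}
\cS(\bu)=\prod_{i<j}w_{ij}^{-n_i-n_j}\cdot\cS_0.
\end{equation}
Here $\cS_0$ is determined by the nonconstant $\varphi_i$, and its elements depend only on the corresponding variables. In the formal setting $\cS_0$ has degree zero. In the homogeneous setting it is spanned by products of powers of the $w_{ij}$.
\end{prop}

\begin{proof}
The homogeneity of the contributions (a)--(c), together with Lemma \ref{Uprop}(1), gives
$$Q_\sigma(\tau^L\bu)(\tau z)=\tau^{\d_{\hV}}Q_{\sigma\tau}(\bu)(z).$$
This proves (Q1).

For (Q2), a homogeneous tensor is a finite sum of tensors $\bigotimes_i(t_i\otimes\varphi_i)$ of the same weight, in which $\varphi_i$ is a generalized eigenvector of $C$ with eigenvalue $c_i$. So it suffices to treat one such tensor, occupying a block $[p,q]$. The inner factors of $J$ are rational functions with a pole of order at most $n_i+n_j$ along $w_{ij}=0$. Their degree is at least $-\sum\wt t_i$, since a letter $a(-m)$ in the block lowers the degree by at most $m$.

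By Lemma \ref{Uprop}(2), we may delete the points with constant $\varphi_i$ when we study $U$. In the formal setting all $c_i$ are zero. By Lemmas \ref{Uclass} and \ref{expansion}, we can take $\cS_0=\cL^{2N^2}$ in the remaining variables of the block.

In the homogeneous setting, diagonalize the commuting exponents in each $T_j$. This writes $U$ as a finite sum of products of powers. For $i$ and $j$ in the block, the exponent of $w_{ij}$ is a sum of at most four signed eigenvalues of Casimir operators of subintervals of $[p,q]$. These operators act on the tensor product of the finite-dimensional $G$-modules generated by $\varphi_p,\dots,\varphi_q$. So the exponents lie in a finite set that does not depend on the points outside the block. This gives $\cS_0$.

It remains to bound the degree. By (\ref{explicit}), the exponents inside the block that come from $T_p$ add up to $C_{[p,q]}-C_p$. For $p<j\leq q$, those from $T_j$ add up to $-C_{[j,q]}+(C_{[j,q]}-C_j)=-C_j$. The other $T_j$ contribute none. So the total is $c-\sum c_i$, where $c\geq0$ is an eigenvalue of $C_{[p,q]}$. In both settings, the inner degrees are therefore at least $-\sum(\wt t_i+c_i)=-\wt\bu$.
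\end{proof}

\begin{lemma}\label{wick}
Let $v\in V$ and $u\in E$ be placed at neighboring points $x>y$. Assume one of the following:
\begin{enumerate}
\item $u\in V$;
\item we are in the homogeneous setting;
\item $\sigma=1$, and all the other entries lie in $V$.
\end{enumerate}
Then the expansion of $Q_\sigma(\dots,v,u,\dots)$ in powers of $x-y$ is $Q_\sigma(\dots,Y_{\cW}(v,x-y)u,\dots)$, with the new entry placed at $y$.
\end{lemma}

\begin{proof}
The function at $x$ is constant. So $U$ does not depend on $x$, and diagrams that send a letter to $x$ contribute zero. We divide the letters of $v$ into three kinds.

The first kind are paired with letters of $u$. Since $\partial_y^{(n-1)}(x-y)^{-2}=n(x-y)^{-n-1}$, they give the action of the operators $\partial^{(m-1)}a^-(x-y)$ in (\ref{normal}).

The second kind are sent to $y$. They stand at the right end of the rotated word for $y$. So they act before all other operators of $J$ on that factor, and they are multiplied in their written order. They can also be moved past $\sigma^{C_{[1,n]}}U$. Indeed, in case (1) they contribute zero, in case (2) they commute with the action of $G$ on each factor, and in case (3) $\sigma^{C_{[1,n]}}U$ acts as the identity by Lemma \ref{Uprop}(2). They therefore give the zero modes in (\ref{normal}).

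A letter $a(-m)$ of the third kind contributes $\partial^{(m-1)}g_a(x)$, where $g_a$ is regular at $y$. A letter $a(-k)$ at $y$ that is treated in the same way contributes $\partial^{(k-1)}g_a(y)$. By Taylor's formula, the former contribution is that of $\partial^{(m-1)}a^+(x-y)$ placed at $y$. In the word used in (b), and in the rotated word of every other point, the letters of $v$ stand immediately before those of $u$. So the letters of the third kind give left multiplication by the operators $a^+$ in (\ref{normal}), in the correct order.
\end{proof}

\section{The open-string vertex algebra of a Riemannian manifold}

\subsection{Structure of the algebra}

Let $\cA$ be the algebra obtained from $\cQ$ by Theorem \ref{reconstruct}.

\begin{thm}\label{main}
In both settings, $\cA$ is a (possibly logarithmic) open-string vertex algebra over $\Lambda$ with nonnegative weights. It has the following properties.
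\begin{enumerate}
\item The space $E$ embeds in $\cA$, the constant function $1$ is the vacuum, and $\d f=-\frac\hbar2\Delta f$ for functions $f$ on $M$. In the formal setting all weights are integers. In the homogeneous setting $\d$ is semisimple.
\item Huang's MOSVA $V$ is a subalgebra. The operators $Y(v,x)$ make $\cA$ a left $V$-module that satisfies the $D$-commutator formula. Moreover, $Y(s,x)v\in\cA((x))$ for $s\in\cA$ and $v\in V$.
\item The $V$-submodule generated by $E$ maps onto the $V$-module $E$ by a homomorphism that is the identity on $E$. In the homogeneous setting, $E$ is itself a submodule of $\cA$.
\item In the formal setting, let $f,g\in C^\infty(M)$. The weight zero component of $Y(f,r)g$ is the function
$$r^{C}\big((r^{-C}f)*(r^{-C}g)\big).$$
\item In the homogeneous setting, let $f$ and $g$ be eigenfunctions with eigenvalues $\lambda$ and $\lambda'$. Then
$$Y(f,r)g=\sum_\nu r^{\hbar(\nu-\lambda-\lambda')/2}\Big((fg)_\nu+\sum_{k\geq1}r^ks_{\nu,k}\Big).$$
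Here $\nu$ runs over the finitely many eigenvalues of the Casimir operator on the tensor product of the two eigenspaces. The function $(fg)_\nu$ is the component of $fg$ with eigenvalue $\nu$, and $s_{\nu,k}\in\cA$ has weight $\hbar\nu/2+k$.
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{insert}), inserting a homogeneous component of $Y(s_1,r)s_2$ into $Q_\sigma$ gives the corresponding term in the expansion of $Q_\sigma(\dots,s_1,s_2,\dots)$. Two vectors are equal in $\cA$ exactly when all their insertions agree. We use these two facts throughout.

(1) Put $\pi(s)=Q_1(s)(0)$, which vanishes on null vectors. For $u\in E$, formula (\ref{Q}) gives $\pi(u)=u$. So $E$ embeds. By Lemma \ref{Uprop}(2), an entry equal to the constant function $1$ can be deleted from (\ref{Q}). Hence $1-\one$ is null. The assertions about $\d$ follow from Theorem \ref{reconstruct} and the description of $\cS_0$ in Proposition \ref{axioms}.

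(2) Lemma \ref{wick}(1) shows that $V$ is a subalgebra. Let $v_1,v_2\in V$ have weights $m_1,m_2$, and let $s=\ell\otimes\bu$ with $\ell$ of degree $\alpha$. By Theorem \ref{reconstruct} and (\ref{S}), the function $Q_{v'}(v_1\otimes v_2\otimes\bu)$ lies in
$$\C[x_1,x_2,z]\,(x_1-x_2)^{-m_1-m_2}\prod_i(x_1-z_i)^{-m_1-n_i}(x_2-z_i)^{-m_2-n_i}\,\cS(\bu).$$
To obtain $\langle v',Z(v_1,v_2,s;x_1,x_2,0)\rangle$, we expand in the $z_i$ about $0$ and apply $\ell$. Only Taylor terms of degree at most $\alpha-\min\deg\cS(\bu)$ contribute. The result is a rational function with poles only at $x_1=0$, $x_2=0$ and $x_1=x_2$. The order of the pole at $x_1=0$ is bounded in terms of $v_1$ and $s$ alone.

The product and the iterate are the two expansions of this rational function. This gives weak associativity with the pole-order condition. The same argument with a single element of $V$, on either side of $s$, shows that $Y(v,x)s$ and $Y(s,x)v$ involve only integral powers of $x$. These are bounded below because the weights are. The $\d$-commutator formula, for the semisimple part of $\d$, and the remaining module axioms follow from Definition \ref{osva}(2) and (3).

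(3) Apply Lemma \ref{wick}(3) successively to $Q_1(v_1,\dots,v_m,u)$, starting at the right. This gives
$$\pi\big(Y(v_1,x_1)\cdots Y(v_m,x_m)u\big)=Y_{\cW}(v_1,x_1)\cdots Y_{\cW}(v_m,x_m)u$$
for $v_i\in V$ and $u\in E$. So $\pi$ restricts to the required homomorphism. In the homogeneous setting, Lemma \ref{wick}(2) gives $Y(v,x)u=Y_{\cW}(v,x)u$ in $\cA$.

(4), (5) Place $f$ and $g$ at neighboring points $z_j=z_{j+1}+\varepsilon$ in an arbitrary correlation function. There are no letters at these points. So $J$ is analytic at $\varepsilon=0$, and the rotated words of the two points coincide. At $\varepsilon=0$, a letter sent to one of the two points thus acts by $B(a)^{(j)}+B(a)^{(j+1)}$. In the same way, $\sigma^{C_{[1,n]}}$ and $U^\flat$ act on the two factors only through $\xi_a^{(j)}+\xi_a^{(j+1)}$. By the Leibniz rule, multiplying the two factors turns these sums into $B(a)$ and $\xi_a$ acting on the product.

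In the formal setting, Lemma \ref{collision} now gives
$$Q_\sigma(\dots,f,g,\dots)=Q_\sigma\big(\dots,\mu\,U(\varepsilon,0)(f\otimes g),\dots\big)+o(1).$$
The first term on the right is a polynomial in $\log\varepsilon$. The expansion of the left side has only nonnegative integral degrees. So that polynomial is its term of degree zero. By Lemma \ref{Uprop}(1), $\mu\,U(r,0)(f\otimes g)=r^C((r^{-C}f)*(r^{-C}g))$. This proves (4).

In the homogeneous setting, decompose $U^\circ(\varepsilon)$ according to the eigenvalues $\hbar\nu/2$ of $C_{[j,j+1]}$. By Lemma \ref{collision}, the correlation function is a sum of terms $\varepsilon^{\hbar(\nu-\lambda-\lambda')/2}$, each multiplied by a power series in $\varepsilon$. The constant term of this series is $Q_\sigma(\dots,(fg)_\nu,\dots)$. So $Y(f,r)g-\sum_\nu r^{\hbar(\nu-\lambda-\lambda')/2}(fg)_\nu$ has weights only in the sets $\hbar\nu/2+\Z_+$. This proves (5).
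\end{proof}

\begin{rema}\label{strict}
In the formal setting, reduction modulo $\hbar^N$ sends null vectors to null vectors. So the algebras for the various $N$ form a tower of surjections. In the homogeneous setting, the proof of Proposition \ref{axioms} shows that every weight lies in $\hbar\nu/2+\Z$ for some Casimir eigenvalue $\nu$ of $G$. For the unit sphere and rational $\hbar$, the weights therefore lie in finitely many cosets of $\Z$. In that case $\cA$ satisfies the original axioms of \cite{HK}.
\end{rema}

\subsection{Intertwining operators}

For a function $f\in E$, let $\cA_f$ be the $V$-submodule of $\cA$ generated by $f$. By Theorem \ref{main}(3), it maps onto the submodule of $E$ generated by $f$. In the homogeneous setting it equals that submodule, which is the image of Huang's module $V_M(l,f)$ in $\cW$. For $\gamma\in\R$, the sum $\cA^{[\gamma]}$ of the weight spaces with weights in $\gamma+\Z$ is a $V$-submodule.

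\begin{cor}
In both settings, $w_1\otimes w_2\mapsto Y(w_1,z)w_2$ is an intertwining map $\cA\otimes\cA\to\overline{\cA}$, and it is nonzero on $\cA_f\otimes\cA_g$ whenever $fg\neq0$. These maps satisfy the $D$-derivative property. Their products and iterates converge and are associative.

In the homogeneous setting, let $f$ and $g$ be eigenfunctions with $(fg)_\nu\neq0$. Then the component $\cA_f\otimes\cA_g\to\overline{\cA^{[\hbar\nu/2]}}$ is a nonzero intertwining map.
\end{cor}

\begin{proof}
Identity (\ref{leftassoc}) and the other stated properties are cases of the axioms for $\cA$. For the nonvanishing, apply $\pi$ to the homogeneous components of $Y(f,z)g$. This gives the homogeneous terms of $Q_1(f,g)(z,0)=\mu\,U(z,0)(f\otimes g)$. In the formal setting, this function is $fg$ modulo $\hbar$. In the homogeneous setting, the component of weight $\hbar\nu/2$ is sent to $z^{\hbar(\nu-\lambda-\lambda')/2}(fg)_\nu$.
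\end{proof}

\begin{exam}
Let $M$ be the unit two-sphere, and let $\hbar>0$. A spherical harmonic of degree $p$ has weight $\hbar p(p+1)/2$. Products of harmonics of degrees $p$ and $q$ have components of degree $k$ exactly when $|p-q|\leq k\leq p+q$ and $p+q+k$ is even. For each such $k$ we obtain a nonzero intertwining operator from the modules generated by these harmonics into $\cA^{[\hbar k(k+1)/2]}$. If $p\geq1$, Theorem \ref{nogo} shows that no standard module could serve as the target.
\end{exam}

\begin{exam}
Let $M=G$ be a flat torus, let $l>0$, and take $\hbar=1/l$. Then $P=M$ and $V=\hV$. The function $f_p(y)=e^{-\sqrt{-1}(p,y)}$ satisfies $a(0)f_p=(a,p)f_p$ and has weight $(p,p)/2l$. Formula (\ref{explicit}) gives
$$U(z)(f_{p_1}\otimes\cdots\otimes f_{p_n})=\prod_{i<j}z_{ij}^{(p_i,p_j)/l}\,f_{p_1}\otimes\cdots\otimes f_{p_n}.$$
The contributions (a) and (c) are the usual contractions $l(a,a')/(x-x')^2$ and $(a,p)/(x-z)$, together with their derivatives. So the component of $Q_1$ in $\hV_{(0)}\otimes\cR$ is the usual correlation function of Heisenberg vertex operators and intertwining operators, with a lowest weight outgoing state.
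\end{exam}

\begin{rema}
For a general manifold, including a closed hyperbolic surface, the expansions converge in the positions at each order in $\hbar$. Whether they can be summed in $\hbar$ remains open. We have not shown that $\cA$ is grading-restricted, or that it carries a conformal element.
\end{rema}

\end{document}
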